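\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Subspace arrangements, graph rigidity and derandomization\\
without submodular optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raz and Wigderson gave deterministic, strongly polynomial algorithms for two
related problems: the rank of a class of symbolic matrices that includes
planar rigidity matrices, and a minimum over partitions of a family of
subspaces that goes back to Lov\'asz. Their proof combines Lov\'asz's theorem
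on hyperplanes in general position, a proof that generic hyperplanes are in
general position, and submodular function minimization.

We give a short proof that needs none of the three. It rests on one lemma of
linear algebra: if a minimal dependent set of nonzero rows is not forced to be
dependent by a dimension count, then changing a single variable makes it
independent. The lemma yields a greedy algorithm, and the analysis of that
algorithm proves the rank formula as well. The proof works in every
characteristic.
\end{abstract}

\section{Introduction}

The subject of this paper is a new proof of the main results of Raz and
Wigderson~\cite{RW}. These results have an algebraic side, concerning identity
testing, and a geometric side, concerning families of subspaces. Graph
rigidity in the plane is the motivating example for both. We take up these
topics in turn and then compare our proof with earlier ones.

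Throughout, $\K$ is an arbitrary field and the input consists of vectors in
$\K^n$. An algorithm is \emph{strongly polynomial} if its number of arithmetic
operations and comparisons is polynomial in $n$ and the number of input
vectors, and if on rational input all the numbers it computes have polynomial
bit length.

\subsection{Polynomial Identity Testing (PIT)}

A \emph{symbolic matrix} has polynomials as entries, and its rank is taken
over the field of rational functions. A random substitution from a large
enough set finds the rank with high probability~\cite{Lov79}. Removing the
randomness is a form of the PIT problem, and~\cite{RW} does so for the
following class.

Let $k\ge1$, and let $X$ be a $k\times n$ matrix of variables. For
$v_0,\dots,v_k\in\K^n$, put
\begin{equation}\label{eq:w}
w(X)=\sum_{j=0}^k(-1)^j
\det(Xv_0,\dots,Xv_{j-1},Xv_{j+1},\dots,Xv_k)\,v_j .
\end{equation}
Up to sign, this is the antisymmetrization of the rank-one tensor
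$v_0\otimes\dots\otimes v_k$, contracted with the $k$ rows of $X$. Thus the
maps~\eqref{eq:w} form the class called $R_{k+1}$ in~\cite{RW}. For $k=1$ they
are the maps $x\mapsto(A-A^T)x$ with $A=v_0v_1^T$. The problem PIT($R_{k+1}$)
asks for the rank of a matrix whose rows have the form~\eqref{eq:w}, each row
being specified by its own vectors $v_0,\dots,v_k$.

\begin{thm}\label{thm:pit}
Over any field, {\rm PIT($R_{k+1}$)} has a deterministic, strongly polynomial
algorithm. The integer $k\geq 1$ may be part of the input.
\end{thm}

This contains Theorems~1.4 and~1.5 of~\cite{RW}, which assume that the
characteristic is zero or exceeds the number of rows.

\subsection{Graph rigidity}

Place each vertex $u$ of a graph at a point $(x_u,y_u)\in\R^2$. For an edge
$\{u,u'\}$ take $v_0=(e_u-e_{u'},0)$ and $v_1=(0,e_u-e_{u'})$, and let $X$ be
the single row $(-y,x)$. Then~\eqref{eq:w} is the row of this edge in the
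rigidity matrix, as observed by Lov\'asz and Yemini~\cite{LY}.

Our main lemma is easy to picture in this case. A minimal dependent set of
bars carries a self-stress that is unique up to scaling. Suppose these bars
also have a nontrivial infinitesimal motion. Then they do not all turn with
the same angular velocity. Multiplying the stress in each bar by its angular
velocity therefore leaves some joint out of equilibrium, and moving that joint
destroys the dependence.

\subsection{Subspaces and generic hyperplanes}

Let $F=(f_1,\dots,f_m)$ be a family of subspaces of $\K^n$, given by bases.
For $P\subseteq[m]$ write $\spn P=\sum_{i\in P}f_i$ and $d(P)=\dim\spn P$. For
a real number $c$, define
\[
\rho_c(F,\Pi)=\sum_{P\in\Pi}\bigl(d(P)-c\bigr),
\qquad
\rho_c(F)=\min_\Pi\rho_c(F,\Pi),
\]
where $\Pi$ ranges over the partitions of $[m]$ into nonempty parts. We call
$\rho_c(F,\Pi)$ the \emph{cost} of $\Pi$, and call $\Pi$ \emph{optimal} if it
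attains the minimum. The next statement contains Theorem~1.6 of~\cite{RW}.

\begin{thm}\label{thm:rho}
Over any field, there is a deterministic, strongly polynomial algorithm that,
given $F$ and a real number $c$, computes $\rho_c(F)$ and an optimal
partition.
\end{thm}

The two theorems are linked by Lov\'asz's formula~\cite{Lov77}: if the members
of $F$ have dimension at least $k$, then their intersections with a generic
subspace of codimension $k$ span a space of dimension $\rho_k(F)$. We do not
assume this formula. It comes out of the analysis of the algorithm.

\subsection{Related works}

The proof in~\cite{RW} has three stages. The first establishes Lov\'asz's
formula for a hyperplane in ``general position'' and extends it by induction
on the codimension. The second shows that a generic hyperplane is in general
position, by differentiating polynomial relations and inducting on their
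degree. The third computes $\rho_c$ with Schrijver's algorithm for submodular
function minimization~\cite{Sch00}.

Antolini, Dewar and Tanigawa~\cite[Appendix]{ADT} give a shorter proof of the
formula, which they state over $\R$ and $\mathbb{C}$. For computation they
refer to the general algorithm for Dilworth truncations
\cite{FT}, \cite[Chapter~48]{Sch03}, which also relies on submodular
minimization. Brakensiek, Gopi and Makam~\cite{BGM} evaluate a related
partition formula through non-commutative rank.

We claim no novelty for the formula. Our contribution is that one lemma gives
both the formula and the algorithm, with Gaussian elimination as the only
subroutine. The order of~\cite{RW} is reversed: we compute the symbolic rank
first and obtain $\rho_c$ from it. Unlike the methods based on submodular
minimization, ours uses the subspaces themselves and not only an oracle
for~$d$. We have not optimized its running time.

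Several ingredients are borrowed. Improving a substitution one variable at a
time, and counting it as progress when more rows become removable without loss
of rank, is the method of Geelen~\cite{Gee99,Gee00}. The first-order test for
an increase in rank is standard; see, e.g.,~\cite{IKS}. Merging tight sets is
a classical argument of Edmonds~\cite{Edm70}. The piecewise linear dependence
of $\rho_c$ on $c$ underlies Narayanan's principal lattice of
partitions~\cite{Nar}. The interpretation of~\eqref{eq:w} as an intersection
is in~\cite[Section~6]{RW}, as is a version of Lemma~\ref{lem:pieces}
for $k=1$.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} sets up notation and gives the easy upper bound on
the rank. Section~\ref{sec:circuits} contains the main lemma. We prove
Theorem~\ref{thm:pit} in Section~\ref{sec:alg} and deduce
Theorem~\ref{thm:rho} in Section~\ref{sec:rho}. Section~\ref{sec:generic},
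which neither theorem needs, recovers the genericity statements of~\cite{RW}
as corollaries.

\section{Subspaces, partitions, and symbolic matrices}\label{sec:prelim}

For any family of subspaces and any $P,Q\subseteq[m]$,
\begin{equation}\label{eq:dim}
d(P)+d(Q)-d(P\cup Q)=\dim(\spn P\cap\spn Q)\ge d(P\cap Q).
\end{equation}

From here to the end of Section~\ref{sec:alg}, fix an instance $M$ of
PIT($R_{k+1}$), with rows $w_1(X),\dots,w_m(X)$. The expression~\eqref{eq:w}
is multilinear and alternating in $v_0,\dots,v_k$, so it vanishes if these
vectors are dependent. We delete such rows. The vectors defining the $i$th row
then form a basis of a subspace $f_i$ of dimension $k+1$, and we put
$F=(f_1,\dots,f_m)$.

We will substitute for $X$ matrices over $\K$ or over an extension of $\K$.
Subspaces are then extended to the larger field, which does not change $d$.
Every coordinate of $Xw_i(X)$ is the expansion of a determinant with a
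repeated row, so
\[
w_i(X)\in f_i\cap\ker X .
\]
The coefficients in~\eqref{eq:w} are, up to sign, the maximal minors of the
restriction of $X$ to $f_i$. Hence \emph{$w_i(X)\ne0$ if and only if $X$ maps
$f_i$ onto $\K^k$, and in that case $w_i(X)$ spans $f_i\cap\ker X$.}

\begin{defin}
A set $I\subseteq[m]$ is \emph{independent at $X$} if the vectors $w_i(X)$,
$i\in I$, are linearly independent. A \emph{circuit at $X$} is a minimal set
that is not independent at $X$.
\end{defin}

\begin{lem}\label{lem:upper}
If $I$ is independent at $X$, then $|I\cap P|\le d(P)-k$ for every nonempty
$P\subseteq[m]$. Consequently, $\rank M\le\rho_k(F)$.
\end{lem}

\begin{proof}
If $I\cap P=\emptyset$, use $d(P)>k$. Otherwise $X$ maps $\spn P$ onto $\K^k$,
so $\spn P\cap\ker X$ has dimension $d(P)-k$. This space contains the
independent vectors $w_i(X)$, $i\in I\cap P$. Summing over an optimal
partition gives $|I|\le\rho_k(F)$. To bound $\rank M$, take $X$ to be the
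matrix of variables.
\end{proof}

\paragraph{Notation.} We write $B+j$ for $B\cup\{j\}$, $B-i$ for
$B\setminus\{i\}$, and $z[b]$ for the $b$th coordinate of a vector $z$.

\section{Perturbing a circuit}\label{sec:circuits}

By Lemma~\ref{lem:upper}, a nonempty set $C$ with $|C|>d(C)-k$ is dependent at
every $X$. We show that any other circuit can be made independent, by moving
$X$ in a direction taken from a short list $\Y$ of zero-one matrices. The list
consists of the $kn$ matrices $E_{ab}$, with a single $1$ in position $(a,b)$,
and of matrices $Y_1,\dots,Y_m$, where $Y_i$ is a projection to $k$ of the
coordinates that maps $f_i$ onto $\K^k$. Such a $Y_i$ is found by Gaussian
elimination.

\begin{lem}[Main lemma]\label{lem:main}
Let $X\in\K^{k\times n}$, and let $C$ be a circuit at $X$ with $|C|\le d(C)-k$.
Then for some $Y\in\Y$ the set $C$ is independent at $X+tY$, where $t$ is a
variable.
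\end{lem}

The idea is to reweight the unique linear relation on $C$. The result is no
longer a relation, and any coordinate in which it fails tells us which entry
of $X$ to change.

\begin{proof}
If $C=\{i\}$, take $Y=Y_i$. The coefficient of $t^k$ in $w_i(X+tY_i)$ is
$w_i(Y_i)\ne0$.

Now let $|C|\ge2$. The vectors $w_i:=w_i(X)$, $i\in C$, are then nonzero. Up
to scaling they satisfy exactly one relation
\[
\sum_{i\in C}\alpha_iw_i=0,
\]
and all its coefficients are nonzero. Their span $W$ has dimension $|C|-1$,
while $\spn C\cap\ker X$ has dimension $d(C)-k\ge|C|$. So there is a linear
functional $\lambda$ on $\K^n$ that vanishes on $W$ but not on
$\spn C\cap\ker X$.

For each $i\in C$, the functional $\lambda$ vanishes on $f_i\cap\ker X$, which
is the line spanned by $w_i$. Hence there is a row vector $\mu_i\in\K^k$ with
\[
\lambda(v)=\mu_iXv\qquad\text{for all }v\in f_i .
\]
The $\mu_i$ are not all equal, since otherwise $\lambda$ would vanish on
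$\spn C\cap\ker X$. Choose $a$ such that the numbers $\mu_i[a]$, $i\in C$, are
not all equal. By uniqueness of the relation,
\[
z:=\sum_{i\in C}\alpha_i\,\mu_i[a]\,w_i\ne0 .
\]
Choose $b$ with $z[b]\ne0$, and put $Y=E_{ab}$.

Only one row of each determinant in~\eqref{eq:w} is affected by passing to
$X+tY$, so $w_i(X+tY)=w_i+tu_i$ for some $u_i\in f_i$. The coefficient of $t$
in the identity $(X+tY)(w_i+tu_i)=0$ gives $Xu_i=-Yw_i$. Therefore the vector
$u:=\sum_{i\in C}\alpha_iu_i$ satisfies
\[
\lambda(u)=\sum_{i\in C}\alpha_i\,\mu_iXu_i
=-\sum_{i\in C}\alpha_i\,\mu_i[a]\,w_i[b]=-z[b]\ne0,
\]
and so $u\notin W$.

Over $\K(t)$, the span of the vectors $w_i+tu_i$, $i\in C$, contains
$u=t^{-1}\sum_i\alpha_i(w_i+tu_i)$. Fix $j\in C$. The $|C|$ vectors $u$ and
$w_i+tu_i$, $i\in C-j$, are independent at $t=0$, hence also over $\K(t)$. So
this span has dimension $|C|$, as required.
\end{proof}

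\section{An algorithm for computing the rank}\label{sec:alg}

We prove the following more precise form of Theorem~\ref{thm:pit}.

\begin{thm}\label{thm:rank}
We have $\rank M=\rho_k(F)$. This number, and a partition attaining it, can be
computed deterministically in strongly polynomial time.
\end{thm}

\subsection{Description of the algorithm}

Put $N=km(m+1)$ and fix a set $T$ of $N+1$ field elements. If the
characteristic is $0$ or exceeds $N$, take $T=\{0,1,\dots,N\}$. Otherwise
replace $\K$ by $\K(s)$, for a new variable $s$, and take
$T=\{1,s,\dots,s^N\}$. This changes neither $\rank M$ nor $\rho_k(F)$.

The algorithm keeps a matrix $X$ and a set $B$ that is independent at $X$.
Recall that if $B+j$ is dependent at $X$, then it contains a unique circuit.
This circuit consists of those $i\in B+j$ for which $B+j-i$ is independent at
$X$, and in particular it contains $j$.

\begin{enumerate}
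\item $X\leftarrow0$, \ $B\leftarrow\emptyset$.
\item \textbf{For} $j\leftarrow1$ \textbf{to} $m$:
\begin{enumerate}
\item[2.1.] \textbf{While} $B+j$ is dependent at $X$ and its circuit $C$
satisfies $|C|\le d(C)-k$:

try all pairs $(Y,\tau)\in\Y\times T$ to find one for which $C$ and all the
sets $B+j-i$, $i\in C$, are independent at $X+\tau Y$, and set
$X\leftarrow X+\tau Y$.
\item[2.2.] \textbf{If} $B+j$ is independent at $X$, set $B\leftarrow B+j$.
\textbf{Else} record its circuit as $C_j$.
\end{enumerate}
\item \textbf{Return} $|B|$.
\end{enumerate}

Step 2.1 keeps $B$ independent, because $B=B+j-j$ is one of the sets tested.

\begin{lem}\label{lem:step}
The search in Step 2.1 always succeeds, and it is performed at most $m$ times
for each $j$.
\end{lem}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:main}, so that $C$ is independent at $X+tY$. The
sets $B+j-i$, $i\in C$, are also independent at $X+tY$, since they are
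independent at $t=0$. The rows indexed by each of these at most $m+1$ sets
thus have a nonzero maximal minor, which is a polynomial in $t$ of degree at
most $km$. These polynomials have at most $N$ roots altogether, so some
$\tau\in T$ avoids them all.

Suppose that $B+j$ is still dependent after the update. Its new circuit
contains every $i\in C$, because $B+j-i$ is independent. It is not equal to
$C$, because $C$ is now independent. So the circuit grows strictly with each
update.
\end{proof}

\subsection{Analysis of the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
\emph{Correctness.} Let $B$ and $X$ have their final values. Call a nonempty
set $P\subseteq[m]$ \emph{tight} if $|B\cap P|\ge d(P)-k$.

Every $j\in[m]$ lies in a tight set. If $j\in B$, then $\{j\}$ is tight. If
$j\notin B$, then $C_j-j\subseteq B$, and the exit condition of Step 2.1 gives
$|B\cap C_j|=|C_j|-1\ge d(C_j)-k$.

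If two tight sets $P,Q$ intersect, then their union is tight. Indeed, by
Lemma~\ref{lem:upper} applied to $P\cap Q$, and by~\eqref{eq:dim},
\begin{align*}
|B\cap(P\cup Q)|&=|B\cap P|+|B\cap Q|-|B\cap P\cap Q|\\
&\ge d(P)+d(Q)-d(P\cap Q)-k\ \ge\ d(P\cup Q)-k .
\end{align*}
Starting from the $m$ tight sets above and merging intersecting ones, we
obtain a partition $\Pi$ of $[m]$ into tight sets. Since $B$ is independent at
$X$, we have $|B|\le\rank M$. Together with Lemma~\ref{lem:upper}, this gives
\[
\rho_k(F)\le\rho_k(F,\Pi)\le|B|\le\rank M\le\rho_k(F).
\]
So equality holds throughout.

\smallskip
\emph{Running time.} By Lemma~\ref{lem:step} there are at most $m^2$ updates.
Each one tries at most $(kn+m)(N+1)$ pairs, and each trial evaluates the
determinants in~\eqref{eq:w} and computes at most $m+1$ ranks. Finding $C$ and
$d(C)$ also takes only rank computations. Every entry of $X$ is a sum of at
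most $m^2$ elements of $T$. Over $\mathbb{Q}$ it is thus an integer between
$0$ and $m^2N$, and over $\K(s)$ it is a polynomial in $s$ of degree at most
$N$. Gaussian elimination can be arranged so that every entry it stores is a
minor of the matrix it started from~\cite{Edm67}. Hence all bit lengths over
$\mathbb{Q}$, and all degrees in $s$, are polynomially bounded, and the
algorithm uses polynomially many operations in the original field.
\end{proof}

\section{Computing $\rho_c(F)$}\label{sec:rho}

Now let $F=(f_1,\dots,f_m)$ be an arbitrary nonempty family of subspaces of
$\K^n$. We first reduce the case of an integer $c=k\ge1$ to
Theorem~\ref{thm:rank}. If a member $f$ has basis $v_1,\dots,v_e$ with $e>k$,
define its \emph{pieces} to be the $(k+1)$-dimensional subspaces
$\spn\{v_1,\dots,v_k,v_j\}$, for $k<j\le e$.

\begin{lem}\label{lem:pieces}
Let $G$ be the family of all pieces of members of $F$. Then
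\[
\rho_k(F)=\rho_k(G)+\sum_{i:\ \dim f_i\le k}(\dim f_i-k),
\]
where the empty family has $\rho_k=0$. An optimal partition for $G$ yields one
for $F$.
\end{lem}

\begin{proof}
If $\dim f_i\le k$, then moving $i$ into a part of its own does not increase
the cost. So we may split off all such members, and assume that there are
none. By~\eqref{eq:dim}, merging two parts that contain pieces of the same
member does not increase the cost, since their spans share
$v_1,\dots,v_k$. Such merges turn an optimal partition for $G$ into an optimal
one that keeps the pieces of each member together. Partitions of the latter
kind are the same as partitions for $F$, and have the same costs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
If $c\le0$, merging parts never increases the cost, so the partition with one
part is optimal. If $c\ge n$, splitting parts never increases the cost, so the
partition into singletons is optimal. Assume that $0<c<n$.

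As a function of $c$, the cost of a partition is affine, with an integer
constant term and slope in $\{-1,\dots,-m\}$. Two such functions with
different slopes can meet only at a fraction with denominator at most $m$.
There are $O(nm^2)$ such fractions in $[0,n]$. By comparisons, find two
consecutive ones $c_1<c_2$ with $c_1\le c\le c_2$. No two cost functions cross
strictly between $c_1$ and $c_2$, so a partition that is optimal at the
midpoint is optimal at $c$.

Write the midpoint as $p/q$, with $1\le q\le2m^2$ and $1\le p<qn$. Let $F'$ be
obtained by replacing each $f_i$ with the direct sum
$f_i\oplus\dots\oplus f_i\subseteq\K^{qn}$ of $q$ copies. This multiplies every
$d(P)$ by $q$, so
\[
\rho_p(F',\Pi)=q\,\rho_{p/q}(F,\Pi)\qquad\text{for every }\Pi .
\]
With $k=p$, the family $F'$ has at most $mqn$ pieces. By
Lemma~\ref{lem:pieces} and Theorem~\ref{thm:rank}, we can find an optimal
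partition $\Pi$ for $\rho_p(F')$ in strongly polynomial time. We output $\Pi$
and $\rho_c(F,\Pi)$.
\end{proof}

\section{Generic hyperplanes and general position}\label{sec:generic}

We close by deriving the genericity statements of~\cite{RW}, in every
characteristic. A property holds for \emph{generic} $X$ if there is a nonzero
polynomial $D$ over $\K$ such that the property holds whenever $D(X)\ne0$,
the entries of $X$ lying in any extension of $\K$.

\begin{cor}[Lov\'asz's formula]\label{cor:lovasz}
Let $k\ge1$, let every member of $F$ have dimension at least $k$, and let
$\Pi$ be optimal for $\rho_k(F)$. For generic $X$, every member of $F$ is
mapped onto $\K^k$, and
\begin{equation}\label{eq:direct}
\sum_{i=1}^m(f_i\cap\ker X)=\bigoplus_{P\in\Pi}(\spn P\cap\ker X).
\end{equation}
This space has dimension $\rho_k(F)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:rank} and Lemma~\ref{lem:pieces}, the symbolic matrix of
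the pieces has a nonzero minor of order $\rho_k(F)$. Let $D$ be the product of
this minor and of one determinant $\det(Xv_1,\dots,Xv_k)$ for each member,
formed from its first $k$ basis vectors. If $D(X)\ne0$, then the left side
of~\eqref{eq:direct} has dimension at least $\rho_k(F)$, as it contains the
rows of that matrix. It lies in the sum of the spaces $\spn P\cap\ker X$,
whose dimensions add up to $\rho_k(F)$. So the two sums are equal and the
second is direct.
\end{proof}

Let $F$ consist of nonzero subspaces. In the terminology of
\cite[Definition~5.1]{RW}, a hyperplane $h$ is in \emph{general position} if
it contains no member of $F$ and satisfies the following condition. For every
subfamily $A$, and all subspaces $g_1,g_2$ spanned by subfamilies, put
\[
W=\sum_{f\in A}(f\cap h),\qquad S=(W+g_1)\cap(W+g_2).
\]
Then $S\subseteq h$ implies $S=W$.

\begin{cor}
For a generic row vector $X$, the hyperplane $h=\ker X$ is in general
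position.\footnote{Theorem~7.1 of~\cite{RW} also bounds the fraction of
exceptional hyperplanes over a finite field by $|F|/|\K|$. That bound cannot
hold for the full definition. For the four lines spanned by $e_1,e_2,e_3$ and
$e_1+e_2+e_3$ in $\K^3$, the hyperplane must also avoid the three vectors
$e_i+e_j$. This excludes a fraction of about $7/|\K|$ when $\K$ is large.}
\end{cor}

\begin{proof}
By Corollary~\ref{cor:lovasz} with $k=1$, $h$ contains no member of $F$. There
are finitely many choices of $A,g_1,g_2$, so we may fix one. If $g_1$ or $g_2$
is zero, then $S=W$. Otherwise apply Corollary~\ref{cor:lovasz} to the family
consisting of $A$, $g_1$ and $g_2$.

Suppose that $g_1,g_2$ are in the same part of $\Pi$. Choose $y_i\in g_i$ with
$Xy_i=1$. By~\eqref{eq:direct}, $y_1-y_2\in W+(g_1\cap h)+(g_2\cap h)$. After
adjusting each $y_i$ by a vector of $g_i\cap h$, we have $y_1-y_2\in W$. Then
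$y_1\in S\setminus h$, so the condition holds vacuously.

Suppose that they are in different parts and that $S\subseteq h$. Any element
of $S$ can be written as $z_1+y_1=z_2+y_2$, with $z_i\in W$ and
$y_i\in g_i\cap h$. The space $W$ is a sum of subspaces of the summands
in~\eqref{eq:direct}, so it is closed under projection to each summand. Since
$y_1-y_2\in W$, and $y_1,y_2$ lie in different summands, we get $y_1\in W$.
Hence $S=W$.
\end{proof}

\end{document}
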